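\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\ds}{{\partial\!\!\!/}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\renewcommand{\qedsymbol}{q.e.d.}

\begin{document}

\title[Dirac spectrum of static horizons]{A short proof of the spectral
characterization of the de Sitter spacetime among static vacua}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hijazi, Montiel and Raulot found a sharp lower bound for the Dirac spectrum
of each horizon of a spin static vacuum with positive cosmological constant,
and showed that only the de Sitter spacetime attains it. We give a short proof
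of this theorem, equality case included. An eigenspinor on the horizon is
written as the jump of a harmonic spinor on the doubled manifold, and one
divergence inequality is integrated over the two halves. The proof uses no
conformal change, no boundary value problem and no parallel spinors.
\end{abstract}

\maketitle

\section{Introduction}

A static metric $-V^2dt^2+g$ on $\mathbb R\times\Omega$, with
$\dim\Omega=n\ge2$, is a {\em vacuum} with cosmological constant $\Lambda$
when its Ricci tensor is $\Lambda$ times the metric. In terms of the
Riemannian metric $g$ and the {\em lapse function} $V$, this means that
\begin{equation}\label{vacuum}
\Hess V=V(\Ric-\Lambda g),\qquad \Delta V=-\Lambda V .
\end{equation}
We call $(\Omega,g,V)$ a {\em positive static triple} if $\Lambda>0$, if
$\Omega$ is the interior of a compact connected manifold $\overline\Omega$
with boundary $\Sigma\ne\emptyset$, and if $g$ and $V$ are smooth on
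$\overline\Omega$ and solve (\ref{vacuum}), with $V>0$ on $\Omega$ and $V=0$ on
$\Sigma$. The boundary is the {\em event horizon}, and we denote its
components by $\Sigma_1,\dots,\Sigma_k$.

The trace of (\ref{vacuum}) shows that $g$ has scalar curvature
$(n-1)\Lambda$. Along $\Sigma$ we have $\nabla V\neq0$ by the Hopf lemma, and
$\Hess V=0$ by (\ref{vacuum}). Hence $\Sigma$ is totally geodesic, and
$\kappa=|\nabla V|$ is a positive constant $\kappa_\alpha$ on each
$\Sigma_\alpha$, called its {\em surface gravity}. We put
$\kappa_{\max}=\max_\alpha\kappa_\alpha$.

The model is the {\em de Sitter triple}: a round hemisphere of radius
$\sqrt{n/\Lambda}$, with $V$ a positive multiple of the height above the
equator. The {\em cosmic no-hair conjecture} of Boucher, Gibbons and Horowitz
\cite{BGH} proposed that this is the only triple with connected horizon.
Uniqueness was obtained under additional conditions on the horizon in
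\cite{BGH,C}, while Gibbons, Hartnoll and Pope \cite{GHP} found
counterexamples for $4\le n\le 8$. Hijazi, Montiel and Raulot \cite{HMR}
then characterized the de Sitter triple by the spectrum of its horizon,
without assuming that the horizon is connected. Our purpose is to give a
simpler proof of their result.

\begin{theorem}[\cite{HMR}]\label{main}
Let $(\Omega,g,V)$ be a positive static triple with cosmological constant
$\Lambda$, and let $\overline\Omega$ carry a spin structure. Denote by
$\ds_\alpha$ the Dirac operator of the metric and spin structure induced on
$\Sigma_\alpha$. Then every eigenvalue $\lambda$ of $\ds_\alpha$ satisfies
$$
|\lambda|\ \ge\ \frac{n-1}{2}\sqrt{\frac{\Lambda}{n}}\;
\frac{\kappa_\alpha}{\kappa_{\max}} .
$$
If equality occurs for some $\alpha$ and $\lambda$, then $(\Omega,g,V)$ is the
de Sitter triple. In particular, $k=1$ and $\kappa_\alpha=\kappa_{\max}$.
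\end{theorem}

As observed in \cite{HMR}, an upper bound of Herzlich \cite{He} turns this
into a statement about the size of spherical horizons.

\begin{theorem}[\cite{HMR}]\label{sphere}
In the setting of Theorem \ref{main}, assume that $\Sigma_\alpha$ is
diffeomorphic to a sphere and that its metric is pointwise at least a round
metric of radius $r$. Then
$r\le\sqrt{n/\Lambda}\,(\kappa_{\max}/\kappa_\alpha)$, and equality occurs only
for the de Sitter triple.
\end{theorem}

The proof of Theorem \ref{main} in \cite{HMR} starts from a gradient bound for
$V$, which yields a conformal metric with nonnegative scalar curvature and mean
convex boundary. It then invokes the eigenvalue estimate of Hijazi, Montiel and
Zhang \cite{HMZ}, adapted to a single boundary component. That estimate rests
on the solvability and boundary regularity of the nonlocal
Atiyah--Patodi--Singer problem. The equality case passes through a parallel
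spinor and the Ricci-flatness of the conformal metric. Later arguments for
such estimates use a local boundary condition instead; see \cite{HM} and, for
a recent componentwise version, \cite[Theorem 4]{Ra}. They still depend on the
Fredholm and regularity theory of first order boundary problems.

We keep the gradient bound (Lemma \ref{gradient}) and replace the rest by two
elementary steps. The first is a divergence inequality for harmonic spinors of
the original metric (Proposition \ref{flux}). The second writes any spinor on
$\Sigma$ as the difference of the boundary values of two harmonic spinors, one
on each half of the double of $\overline\Omega$ (Lemma \ref{jump}). This needs
only the Riesz representation theorem on a closed manifold and interior
regularity for the Laplacian. Adding the inequalities on the two halves gives
the estimate on each component, and shows at the same time that it is strict
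unless the triple is de Sitter.

These ingredients have antecedents. Lemma \ref{gradient} is known: it comes
from an identity of Lindblom \cite{Li} and is used in \cite{C,HMR} (see also
\cite{BoM}). The weight $1+V$ in Proposition \ref{flux} is suggested by the
conformal factor of \cite{C,HMR}. Calderbank, Gauduchon and Herzlich \cite{CGH}
used the refined Kato inequality in place of a conformal change to prove
Hijazi's inequality, and we use it in the same spirit. Doubling across a static
horizon is familiar from Bunting and Masood-ul-Alam \cite{BuM}. Lemma
\ref{jump} is an elementary case of Calder\'on's splitting of Cauchy data (see
\cite{BW}). What we contribute is the way these are combined, in particular the
two-sided computation (\ref{two-sides}).

\section{Geometry of the lapse function and harmonic spinors}

Both theorems are invariant under constant rescalings of $g$ and of $V$. From
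now on we therefore assume that
$$
\Lambda=n,\qquad \kappa_{\max}=1 .
$$
The scalar curvature is then $n(n-1)$.

\begin{lemma}\label{gradient}
The function $F=V^2+|\nabla V|^2$ satisfies $F\le1$. Unless the triple is de
Sitter, $F<1$ at every point of $\Omega$.
\end{lemma}

\begin{proof}
Let $T=\Hess V+Vg=V(\Ric-(n-1)g)$. Then $\frac12dF=T(\nabla V,\cdot)$ and
$|T|^2=|\Hess V|^2-nV^2$. On $\Omega$, Bochner's formula gives
\begin{align*}
\tfrac12\Delta F
&=|\Hess V|^2-nV^2+\Ric(\nabla V,\nabla V)-(n-1)|\nabla V|^2\\
&=|T|^2+\frac1{2V}\ip{\nabla V}{\nabla F}.
\end{align*}
Since $\max_\Sigma F=1$, the strong maximum principle shows that either $F<1$
on $\Omega$, or $F\equiv1$ and hence $T=0$.

In the second case $\Ric=(n-1)g$, and $V$ is a positive Dirichlet eigenfunction
with eigenvalue $n$. By Reilly's version of Obata's theorem \cite{Re}, a
compact connected manifold with $\Ric\ge(n-1)g$, minimal boundary and first
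Dirichlet eigenvalue $n$ is the unit hemisphere. Its first eigenfunctions are
the multiples of the height function, so the triple is de Sitter.
\end{proof}

We now recall the standard facts about spinors that we need (see
\cite{LM,HMZ}). Let $D=\sum_a e_a\cdot\nabla_{e_a}$ be the Dirac operator of
$\overline\Omega$, with the convention $X\cdot X\cdot=-|X|^2$. The Lichnerowicz
formula is
\begin{equation}\label{lich}
D^2=\nabla^*\nabla+\frac{n(n-1)}4 .
\end{equation}
Let $\nu$ be the outer unit normal of $\Sigma$ and let $e_1,\dots,e_{n-1}$ be
an orthonormal frame tangent to $\Sigma$. We put
$A=\sum_{i<n}\nu\cdot e_i\cdot\nabla_{e_i}$, so that
\begin{equation}\label{normal}
\nu\cdot D\psi=A\psi-\nabla_\nu\psi\qquad\text{along }\Sigma .
\end{equation}
Because $\Sigma$ is totally geodesic, $A$ is identified on $\Sigma_\alpha$
with $\pm\ds_\alpha$ for odd $n$, and with $\ds_\alpha\oplus(-\ds_\alpha)$ for
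even $n$. In particular, $A$ is symmetric in $L^2(\Sigma)$.

A spinor field will be called {\em harmonic on} $\overline\Omega$ if it is
$C^1$ on $\overline\Omega$, smooth on $\Omega$, and satisfies $D\psi=0$.

\begin{proposition}\label{flux}
If $\psi$ is harmonic on $\overline\Omega$, then
$$
\frac{n-1}2\int_\Sigma\kappa\,|\psi|^2\ \le\ \re\int_\Sigma\ip{A\psi}{\psi}.
$$
The inequality is strict unless $\psi\equiv0$ or the triple is de Sitter.
\end{proposition}

\begin{proof}
Put $f=\frac12|\psi|^2$ and consider the vector field
$$
Z=(1+V)\nabla f+(n-1)f\,\nabla V .
$$
By (\ref{lich}), $\Delta f=|\nabla\psi|^2+\frac{n(n-1)}4|\psi|^2$. Together
with $\Delta V=-nV$, this gives
\begin{equation}\label{div}
\dv Z=(1+V)|\nabla\psi|^2+n\ip{\nabla V}{\nabla f}
+\frac{n(n-1)}4(1-V)|\psi|^2 .
\end{equation}
At a given point, choose an orthonormal frame with $\nabla V=|\nabla V|e_1$.
Since $e_1\cdot\nabla_{e_1}\psi=-\sum_{a\ge2}e_a\cdot\nabla_{e_a}\psi$, the
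Cauchy--Schwarz inequality gives
$|\nabla_{e_1}\psi|^2\le(n-1)\sum_{a\ge2}|\nabla_{e_a}\psi|^2$. This is the
refined Kato inequality $n|\nabla_{e_1}\psi|^2\le(n-1)|\nabla\psi|^2$.
Therefore
\begin{align*}
n|\ip{\nabla V}{\nabla f}|
&\le\sqrt{n(n-1)}\,|\nabla V|\,|\psi|\,|\nabla\psi|\\
&\le(1+V)|\nabla\psi|^2+\frac{n(n-1)}4\,\frac{|\nabla V|^2}{1+V}\,|\psi|^2,
\end{align*}
and (\ref{div}) yields
\begin{equation}\label{div2}
\dv Z\ \ge\ \frac{n(n-1)}4\;\frac{1-F}{1+V}\,|\psi|^2 .
\end{equation}
The field $Z$ is continuous up to $\Sigma$. There $V=0$,
$\nabla V=-\kappa\nu$ and, by (\ref{normal}), $\nabla_\nu\psi=A\psi$. Thus
$$
\ip Z\nu=\re\ip{A\psi}\psi-\frac{n-1}2\kappa|\psi|^2 .
$$
Integrate (\ref{div2}) over $\{V\ge\varepsilon\}$ and let $\varepsilon\to0$.
Both assertions follow from Lemma \ref{gradient}.
\end{proof}

\begin{remark}
The function $n(n-1)(1-F)$ is the scalar curvature of the metric
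$(1+V)^{-2}g$ used in \cite{HMR}. This motivates the choice of $Z$, but the
proof does not use it.
\end{remark}

\section{Proofs of Theorems \ref{main} and \ref{sphere}}

Let $(\Omega',g',V')$ be a second copy of the triple, and let
$M=\overline\Omega\cup_\Sigma\overline{\Omega'}$ be the double. This closed
manifold bounds $\overline\Omega\times[0,1]$ (with rounded corners), so it has
a spin structure extending that of $\overline\Omega$. We give $M$ the smooth
structure defined by the signed distance $t$ to $\Sigma$. Near $\Sigma$ the
metric is $dt^2+h_{|t|}$, where $h_t$ is smooth for $t\ge0$. Since $\Sigma$ is
totally geodesic, $\partial_th_t=0$ at $t=0$. Hence the metric of $M$ is smooth
on each closed half and of class $C^{2,1}$ on $M$.

\begin{lemma}\label{jump}
For every smooth spinor field $\varphi$ along $\Sigma$, there are harmonic
spinors $\psi$ on $\overline\Omega$ and $\psi'$ on $\overline{\Omega'}$ such
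that $\psi-\psi'=\varphi$ on $\Sigma$.
\end{lemma}

\begin{proof}
Take a smooth spinor field $\eta$ on $\overline\Omega$ with $\eta=\varphi$ and
$\nabla_\nu\eta=A\varphi$ along $\Sigma$. By (\ref{normal}), $D\eta$ vanishes
on $\Sigma$, so its extension by zero is a Lipschitz spinor field $\sigma$ on
$M$. The Riesz representation theorem in $H^1(M)$ provides a weak solution of
$$
\nabla^*\nabla\xi+\frac{n(n-1)}4\,\xi=\sigma\qquad\text{on }M .
$$
In local coordinates and the associated Gram--Schmidt frame, the principal part
of this system is the scalar Laplacian, and all the coefficients are Lipschitz.
The interior $L^p$ and Schauder estimates \cite{GT}, applied to each component,
show that $\xi$ is $C^2$ on $M$ and smooth off $\Sigma$. By (\ref{lich}),
$D^2\xi=\sigma$ off $\Sigma$. So we may take $\psi=\eta-D\xi$ on
$\overline\Omega$ and $\psi'=-D\xi$ on $\overline{\Omega'}$.
\end{proof}

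\begin{proof}[Proof of Theorem \ref{main}]
Let $\lambda$ be an eigenvalue of $\ds_\alpha$. After changing its sign if
necessary, there is a spinor field $\varphi\not\equiv0$ along $\Sigma$, zero
outside $\Sigma_\alpha$, with $A\varphi=\lambda\varphi$. Let $\psi$ and $\psi'$
be given by Lemma \ref{jump}. Then
$$
I=\int_{\Sigma_\alpha}\big(|\psi|^2+|\psi'|^2\big)>0 .
$$
The outer normal of $\Omega'$ is $-\nu$, so its boundary operator is $-A$. We
apply Proposition \ref{flux} on both halves, add the results, and discard the
nonnegative integrals over the other components on the left. By the symmetry of
$A$, we obtain
\begin{equation}\label{two-sides}
\begin{aligned}
\frac{n-1}2\,\kappa_\alpha I
&\le\re\int_\Sigma\big(\ip{A\psi}{\psi}-\ip{A\psi'}{\psi'}\big)\\
&=\re\int_\Sigma\ip{A(\psi-\psi')}{\psi+\psi'}\\
&=\lambda\int_{\Sigma_\alpha}\big(|\psi|^2-|\psi'|^2\big)\ \le\ |\lambda|\,I .
\end{aligned}
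\end{equation}
Hence $|\lambda|\ge\frac{n-1}2\kappa_\alpha$, which is the required bound in
our normalization. Since $\psi$ and $\psi'$ are not both zero, the first
inequality in (\ref{two-sides}) is strict unless the triple is de Sitter. This
settles the equality case.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sphere}]
Suppose first that $n\ge3$, so that the sphere $\Sigma_\alpha$ has only one
spin structure. Herzlich's theorem \cite[Theorem 1]{He} says that a metric on
$\mathbb S^{n-1}$ which is pointwise at least the round metric of radius $r$
has a Dirac eigenvalue with $|\lambda|\le\frac{n-1}{2r}$. Theorem \ref{main}
then gives $r\le1/\kappa_\alpha$. If $r=1/\kappa_\alpha$, this eigenvalue
realizes equality in Theorem \ref{main}, and the triple is de Sitter.

If $n=2$, then $\Ric=g$, so $T=0$ and $F\equiv1$ in Lemma \ref{gradient}. The
triple is de Sitter, its horizon has length $2\pi$, and $r\le1$.
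\end{proof}

\begin{thebibliography}{BGH}

\bibitem[BW]{BW} B. Boo{\ss}-Bavnbek, K. P. Wojciechowski, {\em Elliptic
Boundary Problems for Dirac Operators}, Birkh\"auser, Boston, 1993.

\bibitem[BoM]{BoM} S. Borghini, L. Mazzieri, {\em On the mass of static
metrics with positive cosmological constant -- I}, arXiv:1710.10990.

\bibitem[BGH]{BGH} W. Boucher, G. W. Gibbons, G. T. Horowitz, {\em Uniqueness
theorem for anti-de Sitter spacetime}, Phys. Rev. D {\bf 30} (1984),
2447--2451.

\bibitem[BuM]{BuM} G. L. Bunting, A. K. M. Masood-ul-Alam, {\em Nonexistence
of multiple black holes in asymptotically Euclidean static vacuum space-time},
Gen. Relativity Gravitation {\bf 19} (1987), 147--154.

\bibitem[CGH]{CGH} D. M. J. Calderbank, P. Gauduchon, M. Herzlich, {\em
Refined Kato inequalities and conformal weights in Riemannian geometry},
J. Funct. Anal. {\bf 173} (2000), 214--255.

\bibitem[C]{C} P. T. Chru\'sciel, {\em Remarks on rigidity of the de Sitter
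metric}, unpublished note.

\bibitem[GHP]{GHP} G. W. Gibbons, S. A. Hartnoll, C. N. Pope, {\em Bohm and
Einstein--Sasaki metrics, black holes, and cosmological event horizons},
Phys. Rev. D {\bf 67} (2003), 084024.

\bibitem[GT]{GT} D. Gilbarg, N. S. Trudinger, {\em Elliptic Partial
Differential Equations of Second Order}, 2nd ed., Springer, Berlin, 1983.

\bibitem[He]{He} M. Herzlich, {\em Extremality for the Vafa--Witten bound on
the sphere}, Geom. Funct. Anal. {\bf 15} (2005), 1153--1161.

\bibitem[HM]{HM} O. Hijazi, S. Montiel, {\em A holographic principle for the
existence of parallel spinor fields and an inequality of Shi--Tam type},
Asian J. Math. {\bf 18} (2014), 489--506.

\bibitem[HMR]{HMR} O. Hijazi, S. Montiel, S. Raulot, {\em Uniqueness of the de
Sitter spacetime among static vacua with positive cosmological constant},
arXiv:1502.04090.

\bibitem[HMZ]{HMZ} O. Hijazi, S. Montiel, X. Zhang, {\em Dirac operator on
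embedded hypersurfaces}, Math. Res. Lett. {\bf 8} (2001), 195--208.

\bibitem[LM]{LM} H. B. Lawson, M.-L. Michelsohn, {\em Spin Geometry},
Princeton University Press, Princeton, 1989.

\bibitem[Li]{Li} L. Lindblom, {\em Static uniform-density stars must be
spherical in general relativity}, J. Math. Phys. {\bf 29} (1988), 436--439.

\bibitem[Ra]{Ra} S. Raulot, {\em Dirac eigenvalues and spacetime mean
curvature estimates for DEC spin fill-ins}, arXiv:2609.08720.

\bibitem[Re]{Re} R. C. Reilly, {\em Applications of the Hessian operator in a
Riemannian manifold}, Indiana Univ. Math. J. {\bf 26} (1977), 459--472.

\end{thebibliography}

\end{document}
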